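\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cox}{\mathrm{h}}
\newtheorem{theorem}{Theorem}[section]
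\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title[Integration and the first Kac--Weisfeiler conjecture]{Integration of stabilisers and the first Kac--Weisfeiler conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fl$ be a restricted Lie algebra over an algebraically closed field of characteristic $p>0$. The first Kac--Weisfeiler conjecture predicts that the largest dimension of a simple $\fl$-module is $p^{(\dim\fl-\ind\fl)/2}$. For subalgebras of $\mathfrak{gl}_n$ this was known when $p$ exceeds an unspecified function of $n$. We prove the conjecture, in every characteristic, for the Lie algebra of any smooth affine group whose generic coadjoint stabiliser is smooth. We also prove it for all restricted subalgebras of the Lie algebra of any smooth connected affine group as soon as $p$ is odd and $p>2\cox-2$, where $\cox$ is the Coxeter number of the reductive quotient. In particular an odd $p\geq 2n-1$ suffices for $\mathfrak{gl}_n$. The integration we need is supplied by Springer maps and by infinitesimally saturated subgroups.

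\medskip
\noindent\textsc{Résumé.} Nous démontrons la première conjecture de Kac--Weisfeiler, en toute caractéristique, pour l'algèbre de Lie d'un groupe affine lisse dont le stabilisateur coadjoint générique est lisse. Nous l'obtenons aussi pour toute sous-algèbre restreinte de l'algèbre de Lie d'un groupe affine lisse et connexe dès que $p$ est impair et $p>2\cox-2$, où $\cox$ désigne le nombre de Coxeter du quotient réductif.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $\fl$ be a finite dimensional Lie algebra over $k$. We write:
\begin{itemize}
\item $B_\chi(x,y)=\chi([x,y])$ for the alternating form attached to $\chi\in\fl^*$, and $\fl_\chi$ for its kernel;
\item $\ind\fl$ for the smallest dimension of $\fl_\chi$, the forms $\chi$ which attain it being called regular;
\item $r(\fl)=\frac12(\dim\fl-\ind\fl)$.
\end{itemize}

Suppose first that $k$ has characteristic $0$ and that $\fl$ is the Lie algebra of an algebraic group. Two facts tie the representations of $\fl$ to its coadjoint orbits (see \cite{Dix}):
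\begin{enumerate}
\item each $\fl_\chi$ integrates, since the stabiliser of $\chi$ in the group is smooth;
\item symmetrisation, which is dual to the exponential map, turns each invariant polynomial on $\fl^*$ into a central element of the enveloping algebra.
\end{enumerate}

Both facts fail in characteristic $p>0$. On the other hand the simple $\fl$-modules now have bounded dimension \cite{Zas}. Let $M(\fl)$ be the largest one. In 1971, B.~Weisfeiler and V.~Kac \cite{WK} conjectured that
\begin{equation}\tag{KW1}
M(\fl)=p^{r(\fl)}
\end{equation}
when $\fl$ is restricted. They proved it for completely solvable algebras, and H.~Strade \cite{Str} treated solvable algebras for $p>2$. A.~Premet and S.~Skryabin \cite{PS} showed that $M(\fl)\geq p^{r(\fl)}$, with equality when some $\fl_\chi$ is a torus. Skryabin \cite{Skr} settled the Poisson algebras. For certain algebras a substitute for symmetrisation is available. This approach goes back to A.~Mil'ner \cite{Mil} and to E.~Friedlander and B.~Parshall \cite{FP}, and L.~Topley \cite{Top1} applied it to centralisers. Topley \cite{Top2} also showed that (KW1) can fail for non-restricted algebras.

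The most general result known to us is due to B.~Martin, D.~Stewart and L.~Topley \cite{MST}. For each $n$ there is an integer $p_0(n)$ such that (KW1) holds for all restricted subalgebras of $\mathfrak{gl}_n$ when $p>p_0(n)$. It follows that (KW1) holds for almost all reductions of a given group scheme, and an appendix by A.~Tikaradze gives a second proof of this consequence. The main theorem of \cite{MST} is obtained from characteristic $0$ by the Lefschetz principle, and its proof gives no value for $p_0(n)$. The problem solved in this article is to make it effective.

Our starting point is the work of M.~Jeannin \cite{Jea} on the integration of $p$-nil subalgebras, which builds on that of P.~Deligne \cite{Del} and of V.~Balaji, P.~Deligne and A.~J.~Parameswaran \cite{BDP}. Two of its ideas are used here. The first is to replace the exponential by a Springer isomorphism, and to single out the subgroups which are saturated for it. The second is to study a subalgebra which may not integrate through its normaliser, whose structure is under control once it is saturated. Representations of Lie algebras are not considered in \cite{Jea}.

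In section \ref{s:springer} we apply the first idea to integrate the regular coadjoint stabilisers of a saturated subgroup. In section \ref{s:main} we show that this integration is all that (KW1) requires: fact (1) above, for generic $\chi$, implies a sufficient form of fact (2). This step does not involve Springer maps, and it has no restriction on $p$. The obstruction to lifting an invariant function is a function on the stabiliser. We prove that a bounded power of Frobenius kills it, and a smooth group leaves no room for such functions.

\begin{theorem}\label{t:smooth}
Let $G$ be a smooth connected affine group over an algebraically closed field of characteristic $p>0$, with Lie algebra $\g$. Assume that the scheme-theoretic stabiliser $G_\chi$ is smooth for all $\chi$ in a dense open subset of $\g^*$. Then $\g$ satisfies \textup{(KW1)}.
\end{theorem}

For a smooth group scheme over $\mathbb{Z}$, the conjecture therefore holds at every prime at which the index does not jump (Corollary \ref{c:schemes}).

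In section \ref{s:normalisers} we use the second idea to remove the hypothesis on stabilisers. Let $\cox(G)$ be the largest Coxeter number of a simple factor of $G/\Rad_U(G)$, with $\cox(G)=2$ if there is no such factor.

\begin{theorem}\label{t:coxeter}
Let $G$ be a smooth connected affine group over an algebraically closed field of characteristic $p>2\cox(G)-2$. Then \textup{(KW1)} holds for every restricted Lie algebra $\fl$ such that $\fl/\rad(\fl)$ is a subquotient of $\Lie(G)$. In particular it holds:
\begin{enumerate}
\item for every restricted subalgebra of $\Lie(G)$;
\item for every restricted subalgebra of $\mathfrak{gl}_n$, $n\geq2$, when $p\geq 2n-1$.
\end{enumerate}
\end{theorem}

Thus one may take $p_0(n)=2n-2$. Moreover the bound does not depend on the radical at all. For example, $p\geq3$ is enough for every group whose reductive quotient has only factors of type $A_1$.

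We do not prove (KW1) for all restricted Lie algebras. The cases left open are described in Remarks \ref{r:limits}. Section \ref{s:technical} contains two technical lemmas.

\section{Context}

\subsection{Hypotheses on the characteristic}\label{ss:char}

From now on $k$ is algebraically closed of characteristic $p>0$. Groups are affine group schemes of finite type over $k$. Stabilisers, centralisers, normalisers and intersections are scheme-theoretic. We write $G_{(a)}$ for the $a$-th Frobenius kernel of $G$. A subquotient of a Lie algebra is a quotient of a subalgebra, and a Lie algebra is semisimple if its solvable radical is zero.

The bound of Theorem \ref{t:coxeter} enters through three known results.

First, let $L$ be a simple group of rank $m$ and assume $p>2m$. Then $p$ is very good for $L$, the centre of $L$ is étale, and $\Lie(L)$ is simple with non-degenerate Killing form. Indeed an odd prime for which this form degenerates divides $m+1$ in types $A_m$ and $C_m$, divides $2m-1$ in type $B_m$ and divides $m-1$ in type $D_m$. It equals $3$ in the exceptional types, or $3$ or $5$ in type $E_8$ (see \cite[Chapter II]{Sel}).

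Second, let $G$ be reductive and $p>2\cox(G)-2$. Every nilpotent $x\in\Lie(G)$ defines a homomorphism $t\mapsto\exp(tx)$ from $\mathbb{G}_a$ to $G$. The adjoint representation has low height, so by \cite[\S4]{BDP} one has
\begin{equation}\label{e:exp}
\Ad(\exp(tx))=\sum_{i<p}\frac{t^i}{i!}\ad(x)^i .
\end{equation}

Third, call a subgroup $N\subseteq G$ infinitesimally saturated if $t\mapsto\exp(tx)$ factors through $N$ for each nilpotent $x\in\Lie(N)$.

\begin{theorem}[{\cite[Théorème 1.7]{Del}, \cite[Theorem 2.5]{BDP}}]\label{t:deligne}
Let $G$ be reductive, $p>\cox(G)$, and let $N\subseteq G$ be infinitesimally saturated. Then $N^0_{\red}$ and $\Rad_U(N^0_{\red})$ are normal in $N$, and $N^0/N^0_{\red}$ is of multiplicative type.
\end{theorem}

\subsection{From invariant functions to central elements: generalities on enveloping algebras}\label{ss:env}

Let $\fl$ be restricted of dimension $n$. We use the following notation:
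\begin{itemize}
\item $U=U(\fl)$, with its filtration $U_{\leq e}$, and $S=\operatorname{gr}U=k[\fl^*]$;
\item $K$ is the fraction field of $S$, and $K_e\subset K$ is the space of homogeneous rational functions of degree $e$;
\item $Z_p\subset U$ is the central subalgebra generated by the $x^p-x^{[p]}$, and $F$ is its fraction field;
\item $D=U\otimes_{Z_p}F$, and $C$ is the centre of $D$.
\end{itemize}
By \cite{Zas}, $D$ is a division algebra of dimension $p^n$ over $F$, and
\begin{equation}\label{e:zas}
M(\fl)^2=[D:C].
\end{equation}

The degree and the symbol $\sigma$ extend multiplicatively from $U$ to $D$. This gives a filtration with $D_{\leq e}/D_{\leq e-1}=K_e$. The symbols of the elements of $F$ lie in $K^p$. The PBW monomials $x^m$ with exponents less than $p$ form an $F$-basis of $D$, and their symbols are independent over $K^p$. Hence
\[\deg\Big(\sum a_mx^m\Big)=\max_m\,(\deg a_m+|m|)\qquad(a_m\in F).\]
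In particular, any $F$-linear map $D^i\to D^j$ raises degrees by a bounded amount.

The first point of the next lemma is due to Premet and Skryabin \cite{PS}.

\begin{lemma}\label{l:bounds}
Let $s=\ind\fl$.
\begin{enumerate}
\item One has $M(\fl)\geq p^{r(\fl)}$.
\item Equality holds if there are $z_1,\dots,z_s\in C$ whose symbols have $K$-linearly independent differentials.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivations of $K$ defined by $\fl$ span a $K$-space of dimension $2r(\fl)$, which is closed under brackets and $p$-th powers. By Jacobson's correspondence $[K:K^{\fl}]=p^{2r(\fl)}$. Choose monomials which form a basis of $K$ over $K^{\fl}$. The symbols of elements of $C$ lie in $K^{\fl}$, so the corresponding PBW monomials are independent over $C$. Now (1) follows from \eqref{e:zas}.

Under the assumption of (2), the $p^s$ monomials in the $\sigma(z_i)$ with exponents less than $p$ are independent over $K^p$. So the same monomials in the $z_i$ are independent over $F$, and $[D:C]\leq p^{n-s}$.
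\end{proof}

\begin{lemma}\label{l:approx}
Let $f\in K_d$ be non-zero. Assume that for every $e\in\mathbb{Z}$ there is $y\in D$ with $\sigma(y)=f$ and $[\fl,y]\subseteq D_{\leq e}$. Then $f$ is the symbol of an element of $C$.
\end{lemma}

\begin{proof}
The map $\partial:D\to\Hom_k(\fl,D)\cong D^n$, $y\mapsto[\,\cdot\,,y]$, is $F$-linear with kernel $C$. Choose an $F$-linear map $\psi:D^n\to D$ with $\partial\psi\partial=\partial$. Then $y-\psi(\partial y)$ is central for every $y$. As $\psi$ raises degrees by a bounded amount, this element has symbol $f$ when $y$ is chosen as in the statement with $e$ small enough.
\end{proof}

\section{Springer maps and integration of coadjoint stabilisers}\label{s:springer}

\subsection{Saturated subgroups}

Let $G$ be a smooth connected group. A \emph{quasi-logarithm} for $G$ is a $G$-equivariant morphism $\lambda:G\to\g$ such that $\lambda(1)=0$ and $d\lambda_1=\mathrm{id}$. Such a map is étale at $1$.

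If $\rho:G\to\GL(V)$ has a non-degenerate trace form on $\g$, one obtains a quasi-logarithm by projecting $\rho(g)-1$ orthogonally on $d\rho(\g)\cong\g$. This is the construction of P.~Bardsley and R.~W.~Richardson \cite[\S9.3]{BR}. It provides $\lambda$ for $\GL_n$ and for simply connected simple groups in very good characteristic, hence for products of such groups. On the unipotent variety $\lambda$ is then the inverse of a Springer isomorphism $\phi$.

For $g\in G$, define $a_g\in\End(\g)$ by $\lambda(e^{\epsilon y}g)=\lambda(g)+\epsilon\,a_g(y)$, where $\epsilon^2=0$. Then $a_1=\mathrm{id}$. Differentiating the equivariance of $\lambda$ gives
\begin{equation}\label{e:equiv}
a_g\big(y-\Ad(g)y\big)=[y,\lambda(g)]\qquad(y\in\g).
\end{equation}

\begin{defn}
A subgroup $H\subseteq G$ is \emph{$\lambda$-saturated} if $H$ and $\lambda^{-1}(\Lie(H))$ coincide, as schemes, in a neighbourhood of $1$.
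\end{defn}

Such a subgroup is smooth, and $\lambda$ restricts to a quasi-logarithm of $H^0$. In the situation of \cite{BR}, it contains the curve $t\mapsto\phi(tx)$ for every nilpotent $x\in\Lie(H)$. So it is $\phi$-infinitesimally saturated in the sense of \cite{Jea}. The dynamic argument in the next proof is the one used there.

\begin{lemma}\label{l:examples}
Let $G$ be reductive, with a quasi-logarithm $\lambda$. The following subgroups, and all their intersections, are $\lambda$-saturated:
\begin{enumerate}
\item parabolic subgroups and their unipotent radicals;
\item centralisers of elements of $G(k)$ or of $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition is stable under intersections.

Let $P$ be the parabolic subgroup attached to a cocharacter $\mu$. For $g\in P(k)$, the limit of $\mu(t)g\mu(t)^{-1}$ at $t=0$ exists. Hence so does the limit of $\Ad(\mu(t))\lambda(g)$, and $\lambda(g)\in\Lie(P)$. Thus $P\subseteq\lambda^{-1}(\Lie(P))$. Both schemes are smooth of the same dimension at $1$, so they coincide near $1$. The unipotent radical is treated in the same way, the limits being $1$ and $0$.

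The map $\lambda$ induces an equivariant isomorphism between the formal completions of $G$ at $1$ and of $\g$ at $0$. So it matches the fixed schemes of any element of $G(k)$. For the centraliser of $y\in\g$, apply \eqref{e:equiv} on the open set where $a_g$ is invertible.
\end{proof}

\subsection{Integrating the regular stabilisers}

\begin{proposition}\label{p:integrate}
Let $H$ be a smooth connected group with a quasi-logarithm $\lambda$. Then $H_\chi$ is smooth for every regular $\chi\in\fh^*$.
\end{proposition}

\begin{proof}
Set $n=\dim\fh$ and $s=\ind\fh$. Let $H'\ni1$ be the open subset on which $a_g$ is invertible, so that $\lambda$ is étale on $H'$. For $g\in H'$ and $\chi\in\fh^*$, put $\xi=\chi\circ a_g$. By \eqref{e:equiv},
\[\xi\big(y-\Ad(g)y\big)=\chi([y,\lambda(g)])\qquad(y\in\fh).\]
So $g$ fixes $\xi$ if and only if $\lambda(g)\in\fh_\chi$. The automorphism $(g,\chi)\mapsto(g,\xi)$ of $H'\times\fh^*$ therefore identifies
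\[\mathcal{A}=\{(g,\chi):\lambda(g)\in\fh_\chi\}\quad\text{with}\quad\mathcal{B}=\{(g,\xi):g\in H_\xi\},\]
and it fixes the points $(1,\chi)$.

The scheme $\mathcal{A}$ is étale over $\{(x,\chi):x\in\fh_\chi\}$, which is a vector bundle of rank $s$ over the regular locus. Hence $\mathcal{B}$ has dimension $n+s$ at $(1,\chi)$ when $\chi$ is regular. Its fibre over $\chi$ then has dimension at least $s$ at that point. So $\dim H_\chi\geq s=\dim\Lie(H_\chi)$, and $H_\chi$ is smooth.
\end{proof}

\section{Frobenius powers of obstructions and proof of Theorem \ref{t:smooth}}\label{s:main}

In this section $G$ is smooth and connected, $n=\dim\g$, and the notation of section \ref{ss:env} refers to $\g$.

\subsection{Approximately invariant elements}

Let $a\geq1$ and $A_a=k[G_{(a)}]$. The $p^a$-th power of any element of $Z_p$ or of $S$ is $G_{(a)}$-invariant. So the action of $G_{(a)}$ extends to $D$ and to $K$, compatibly with degrees and symbols. Let $\gamma\in G_{(a)}(A_a)$ be the universal point. For $y\in D$ we set
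\[\delta_a(y)=\gamma\cdot y-y\ \in A_a\otimes D .\]

\begin{defn}
An element $y\in D$ is \emph{$(a,e)$-invariant} if $\delta_a(y)\in A_a\otimes D_{\leq e}$. Its \emph{obstruction} is then the class $c\in A_a\otimes K_e$ of $\delta_a(y)$.
\end{defn}

The obstruction is a cocycle, that is, $c(\gamma\gamma')=c(\gamma)+\gamma\cdot c(\gamma')$. For $x\in\g$, the bracket $[x,y]$ is obtained by applying to $\delta_a(y)$ the linear form on $A_a$ defined by $x$. Thus $[\g,y]\subseteq D_{\leq e}$ when $y$ is $(a,e)$-invariant.

The next lemma plays the role of Kudo's transgression theorem in topology.

\begin{lemma}\label{l:power}
If $y$ is $(a,e)$-invariant with obstruction $c$, then $y^p$ is $(a,pe)$-invariant with obstruction $c^p$.
\end{lemma}

\begin{proof}
Put $v=\delta_a(y)$. We claim that $\ad(v)$ and $\ad(y)$ both map $A_a\otimes D_{\leq m}$ into $A_a\otimes D_{\leq m+e-1}$, for all $m$. For $v$ this holds because the associated graded algebra is commutative. For $y$ it holds because $\ad(y)$ is a derivation which kills $F$ and maps $\g$ into $D_{\leq e}$.

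By Jacobson's formula,
\[\delta_a(y^p)=(y+v)^p-y^p=v^p+w,\]
where $w$ is a linear combination of elements $\ad(w_1)\cdots\ad(w_{p-1})(v)$ with $w_i\in\{y,v\}$. By the claim, $w$ has degree at most $e+(p-1)(e-1)<pe$.
\end{proof}

\subsection{Obstructions vanish on a smooth stabiliser}

The family of algebras used below is, up to notation, the one introduced in \cite{PS}.

\begin{proposition}\label{p:vanish}
Assume that $G_\chi$ is smooth for all $\chi$ in a dense open subset of $\g^*$. Let $b\geq1$ and $a=b+p^n$. Let $y\in D$ be $(a,e)$-invariant with obstruction $c$. Then there is $w\in K_e$ such that $c(\gamma)=\gamma\cdot w-w$ on $G_{(b)}$.
\end{proposition}

\begin{proof}
Multiply $y$ by the $p^a$-th power of a denominator in $Z_p$. This shifts $e$ and multiplies $c$ by a non-zero homogeneous invariant polynomial. So we may assume that $y\in U$ and $c\in A_a\otimes S$. If $e<0$ then $c=0$, so we assume $e\geq0$.

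Consider the Rees algebra $R=\bigoplus_{m\geq0}\hbar^mU_{\leq m}$, which satisfies $R/\hbar R=S$. Choose $d\geq\max(e,\deg y)$ and put $\tilde y=\hbar^dy\in R$. By Lemma \ref{l:power}, for every $i\geq0$,
\begin{equation}\label{e:rees}
\delta_a(\tilde y^{p^i})=\hbar^{p^i(d-e)}w_i,\qquad w_i\in A_a\otimes R,\qquad w_i\equiv c^{p^i}\pmod\hbar .
\end{equation}

Fix $\chi\in\g^*$ such that $Z=G_\chi$ is smooth. Let $R_\chi$ be the quotient of $R$ by the central elements
\[\hbar^p(x^p-x^{[p]})-\chi(x)^p\qquad(x\in\g).\]
This algebra has three properties:
\begin{itemize}
\item it is free of rank $p^n$ over $k[\hbar]$, by the PBW theorem;
\item the group $Z$ acts on it $k[\hbar]$-linearly, since $Z$ fixes $\chi$;
\item the composite of $R\to S$ with evaluation at $\chi$ factors through it.
\end{itemize}

By the first property there is a relation $\sum_{i=0}^{p^n}\alpha_i\tilde y^{p^i}=0$ in $R_\chi$, with $\alpha_i\in k[\hbar]$ not all zero. Apply $\gamma-1$ to it, where $\gamma$ is now the universal point of $Z_{(a)}=Z\cap G_{(a)}$. By the second property and \eqref{e:rees},
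\[\sum_{i=0}^{p^n}\alpha_i\,\hbar^{p^i(d-e)}w_i=0\quad\text{in }k[Z_{(a)}]\otimes R_\chi .\]
This module has no $\hbar$-torsion. We may therefore divide by the largest power of $\hbar$ which divides all the coefficients $\alpha_i\hbar^{p^i(d-e)}$, and then evaluate at $\chi$. Let $\bar c\in k[Z_{(a)}]$ be the function $\gamma\mapsto c(\gamma)(\chi)$. We obtain
\[\sum_{i=0}^{p^n}\beta_i\,\bar c^{\,p^i}=0,\qquad\beta_i\in k\ \text{not all zero}.\]

The function $\bar c$ vanishes at $1$, so it is nilpotent. Let $i$ be the least index with $\beta_i\neq0$. The left-hand side is then $\bar c^{\,p^i}$ times a unit, whence $\bar c^{\,p^i}=0$.

We now use the smoothness of $Z$. It gives
\[k[Z_{(a)}]\cong k[t_1,\dots,t_m]/(t_1^{p^a},\dots,t_m^{p^a}),\]
and $Z_{(b)}$ is defined by the $t_j^{p^b}$. As $\bar c^{\,p^i}=0$, each monomial of $\bar c$ has an exponent at least $p^{a-i}\geq p^b$. Hence $\bar c$ vanishes on $Z_{(b)}$.

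Finally, the scheme $\{(\gamma,\chi)\in G_{(b)}\times\g^*:\gamma\cdot\chi=\chi\}$ is finite over $\g^*$, and flat over a dense open subset. There $c$ defines a section of a vector bundle on a reduced variety. We have shown that this section vanishes at a dense set of closed points. So $c$ vanishes on the stabiliser in $G_{(b)}$ of the generic point of $\g^*$, and Lemma \ref{l:descent} provides $w$.
\end{proof}

\subsection{Proof of Theorem \ref{t:smooth}}

Let $f\in K_d$ be non-zero and $G$-invariant. We first show that $f$ is the symbol of a central element.

Let $E_a$ be the set of integers $e$ such that some $y\in D$ with symbol $f$ is $(a,e)$-invariant. Since $f$ is invariant, $d-1\in E_a$. Moreover $E_{a+1}\subseteq E_a$.

Suppose that $E_1$ is bounded below. The sequence $(\min E_a)_a$ is then non-decreasing and bounded by $d-1$. So there are $b\geq1$ and $e<d$ such that $\min E_a=e$ for all $a\geq b$. Choose a $(b+p^n,e)$-invariant element $y$ with symbol $f$. Let $w\in K_e$ be given by Proposition \ref{p:vanish}, and let $y'\in D_{\leq e}$ have class $w$. Then $y-y'$ has symbol $f$ and is $(b,e-1)$-invariant. This contradicts the equality $\min E_b=e$.

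Thus $E_1$ is not bounded below. By Lemma \ref{l:approx}, $f$ is the symbol of an element of $C$.

It remains to find enough invariants. Let $s=\ind\g$. For generic $\chi$, smoothness gives $\dim G_\chi=\dim\g_\chi=s$. By Rosenlicht's theorem, $K^G$ has transcendence degree $s$ over $k$.

This field is generated by homogeneous elements. Indeed $G$ is connected, so an invariant written in lowest terms is a quotient of two semi-invariant polynomials of the same weight. Their homogeneous components are semi-invariant of that weight.

Hence $K^G/k$ has a separating transcendence basis $f_1,\dots,f_s$ made of homogeneous elements. The extension $K/K^G$ is separable, as is any field over the fixed field of a group of automorphisms. So $df_1,\dots,df_s$ are linearly independent over $K$. Each $f_i$ is the symbol of a central element, and Lemma \ref{l:bounds} concludes the proof. \qed

\subsection{Consequences}

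\begin{corollary}\label{c:schemes}
Let $\Lambda$ be a noetherian domain with fraction field $E$ of characteristic $0$, and let $\mathcal{G}$ be a smooth affine $\Lambda$-group scheme. Let $\Lambda\to k$ be a homomorphism such that $\ind\Lie(\mathcal{G}_k)=\ind\Lie(\mathcal{G}_E)$. Then $\Lie(\mathcal{G}_k)$ satisfies \textup{(KW1)}.
\end{corollary}

\begin{proof}
Let $s$ be the common index. The coadjoint stabilisers form a group scheme over the total space of $\Lie(\mathcal{G})^*$, which is irreducible. Its generic fibre is smooth by Cartier's theorem, so it has dimension $s$. By semicontinuity along the unit section, all its fibres have dimension at least $s$. At a regular $\chi\in\Lie(\mathcal{G}_k)^*$ the fibre has a Lie algebra of dimension $s$, so it is smooth. Theorem \ref{t:smooth} applies to $\mathcal{G}_k^0$.
\end{proof}

For $\Lambda=\mathbb{Z}$ the excluded primes can be computed. Put $r=r(\Lie(\mathcal{G}_{\mathbb{Q}}))$ and choose a basis $(x_i)$ of $\Lie(\mathcal{G})$. A prime is excluded exactly when it divides all the coefficients of all the Pfaffians of size $2r$ of the matrix $([x_i,x_j])$.

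\begin{corollary}\label{c:springer}
Let $G$ be a smooth connected group with a quasi-logarithm $\lambda$. The Lie algebra of every $\lambda$-saturated subgroup of $G$ satisfies \textup{(KW1)}. This applies to $\g$ itself and, when $G$ is reductive, to the Lie algebras of the subgroups listed in Lemma \ref{l:examples}.
\end{corollary}

\begin{proof}
Apply Proposition \ref{p:integrate} and Theorem \ref{t:smooth} to the identity component of the subgroup.
\end{proof}

\begin{remark}
Corollary \ref{c:springer} covers intersections of parabolic subalgebras and centralisers, in all types, when $p$ is very good. These cases can also be reached through the isomorphism $U\cong S$ studied in \cite{Mil,FP,Top1}, and we claim no priority for them. Theorem \ref{t:smooth} needs neither such an isomorphism nor a quasi-logarithm.
\end{remark}

\section{Saturated normalisers and proof of Theorem \ref{t:coxeter}}\label{s:normalisers}

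Say that a Lie algebra is \emph{of Killing type} if its Killing form is non-degenerate and it is the Lie algebra of a semisimple group, possibly trivial. Theorem \ref{t:coxeter} will follow from two propositions.

\subsection{Semisimple subquotients}

The first proposition is close to results of S.~Herpel and D.~Stewart \cite{HS}. We derive it from the saturation of normalisers, in the manner of \cite{Jea}.

\begin{proposition}\label{p:subquotients}
Let $G$ be reductive and $p>2\cox(G)-2$. Every semisimple subquotient of $\g$ is of Killing type.
\end{proposition}

\begin{proof}
Let $\fs\subseteq\g$ be a subalgebra and $N=N_G(\fs)$. Then $\fn=\Lie(N)$ is the normaliser of $\fs$ in $\g$, so $\fs$ is an ideal of $\fn$. If $x\in\fn$ is nilpotent, \eqref{e:exp} shows that $\exp(tx)$ normalises $\fs$. Hence $N$ is infinitesimally saturated.

Put $\fu=\Lie(\Rad_U(N^0_{\red}))$ and $L=N^0_{\red}/\Rad_U(N^0_{\red})$. By Theorem \ref{t:deligne}, $\fu$ and $\Lie(N^0_{\red})$ are ideals of $\fn$, and $\fn/\Lie(N^0_{\red})$ is abelian.

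Let $L_1,\dots,L_t$ be the simple factors of the reductive group $L$. The map from $N^0_{\red}$ to the product of the adjoint simple factors $G_j$ of $G$ has central kernel. So each $L_i$ is isogenous to a quotient of a smooth connected subgroup of some $G_j$. Its rank is then at most that of $G_j$, hence at most $\cox(G)-1$. By section \ref{ss:char}, each $\Lie(L_i)$ is simple with non-degenerate Killing form, and $\Lie(L)$ is the direct sum of its centre and of $\fm=\bigoplus_i\Lie(L_i)$.

The algebra $\fm$ is the derived algebra of the ideal $\Lie(L)$ of $\fn/\fu$. So it is an ideal of $\fn/\fu$, with solvable quotient. By Lemma \ref{l:killing}, $\fn/\fu=\fm\oplus\mathfrak{r}$ for a solvable ideal $\mathfrak{r}$.

Let $\fs'$ be the image of $\fs$ in $\fn/\fu$, which is an ideal. Then $\fs'\cap\fm$ is the sum $\fm'$ of some of the $\Lie(L_i)$. As $[\fs',\fm]\subseteq\fm'$ and $\fm/\fm'$ has trivial centre, $\fs'=\fm'\oplus(\fs'\cap\mathfrak{r})$. A semisimple quotient of $\fs$ kills every solvable ideal. So it is a quotient of $\fm'$, hence again a sum of some of the $\Lie(L_i)$.
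\end{proof}

\subsection{Removing the radical}

Call $\fl$ \emph{restrictable} if $\ad(x)^p$ is inner for all $x\in\fl$. By a theorem of Jacobson this means that $\fl$ admits a $p$-map \cite[Chapter 2]{SF}. The property passes to quotients, and neither $M(\fl)$ nor $r(\fl)$ depends on a $p$-map. The first two steps of the next proof are the classical reductions along abelian and Heisenberg ideals (compare \cite{Dix,WK,Str}).

\begin{proposition}\label{p:radical}
Let $p$ be odd and let $\fl$ be restrictable. If every semisimple subquotient of $\fl$ is of Killing type, then $\fl$ satisfies \textup{(KW1)}.
\end{proposition}

\begin{proof}
Fix a $p$-map and a simple $\fl$-module $V$. By Lemma \ref{l:bounds} it is enough to show that $\dim V\leq p^{r(\fl)}$. The hypothesis passes to restrictable subquotients, and we argue by induction on $\dim\fl$. Let $\fc$ be the centre of $\fl$.

\medskip
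\noindent(1) \emph{Assume that $\fl$ has an abelian ideal $\fa$ which is not central or has dimension at least $2$.} Let $\nu\in\fa^*$ be a weight of $\fa$ in $V$, with eigenspace $V^\nu\neq0$. Set
\[\fq=\{x\in\fl:\nu([x,\fa])=0\},\qquad\fa_0=\ker\nu .\]
Then $\fq$ is a restricted subalgebra which contains $\fa$ and preserves $V^\nu$, and $\fa_0$ is an ideal of $\fq$. If we had $\fq=\fl$ and $\fa_0=0$, the ideal $\fa$ would be central of dimension at most $1$. So $\dim\fq/\fa_0<\dim\fl$.

Let $V'\subseteq V^\nu$ be a simple $\fq$-submodule. It is a $\fq/\fa_0$-module. It generates $V$, on which $Z_p$ acts by scalars. The PBW theorem and the induction hypothesis give
\[\dim V\leq p^{\codim\fq}\dim V'\leq p^{\codim\fq+r(\fq/\fa_0)} .\]

The regular forms on $\fq/\fa_0$ make up a dense open cone, and $\dim\fa/\fa_0\leq1$. So one of them restricts to $\nu$ on $\fa$. Extend it to $\chi\in\fl^*$. For $B_\chi$ one has $\fa^\perp=\fq$, hence $\fq^\perp=\fa+\fl_\chi\subseteq\fq$. The kernel of $B_\chi|_{\fq}$ is thus $\fq^\perp$, of dimension $\dim\fl_\chi+\codim\fq$. It follows that $B_\chi$ has rank $2\codim\fq+2r(\fq/\fa_0)$. So $\codim\fq+r(\fq/\fa_0)\leq r(\fl)$, as required.

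\medskip
\noindent(2) \emph{Assume that all abelian ideals are central, that $\dim\fc\leq1$, and that $\rad(\fl)\neq\fc$.} Then $\fl/\fc$ has a non-zero abelian ideal. Its preimage $\fn$ is not abelian, and the centre of $\fn$ is an abelian ideal of $\fl$. So $\fc=kz$ is a line and $\fn=W\oplus kz$ is a Heisenberg algebra, for a symplectic space $W$ of dimension $2m>0$.

The element $z$ acts on $V$ by a scalar $\tau$. If $\tau=0$ we conclude by induction, since $r(\fl/\fc)\leq r(\fl)$. Assume $\tau\neq0$ and set
\[\fl_1=\{x\in\fl:[x,W]\subseteq W\}.\]
This is a restricted subalgebra, which acts on $W$ through $\mathfrak{sp}(W)$. For $x\in\fl$, the component of $\ad(x)|_W$ along $z$ equals $\ad(w)|_W$ for a unique $w\in W$. Hence $\fl=\fl_1\oplus W$.

Let $\mathcal{W}=U(\fn)/(z-\tau)$ be the Weyl algebra, whose simple modules have dimension $p^m$. As $p$ is odd, the symmetrised quadratic elements of $\mathcal{W}$ form a copy of $\mathfrak{sp}(W)$. This gives a Lie homomorphism $\theta:\fl_1\to\mathcal{W}$ with $[\theta(x),w]=[x,w]$ for $w\in W$. The operators $x-\theta(x)$ on $V$ commute with $\mathcal{W}$, and they define a representation of $\fl_1$. So $V$ is a simple $\mathcal{W}\otimes U(\fl_1)$-module, hence a tensor product of simple modules. By induction $\dim V\leq p^{m+r(\fl_1)}$.

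Choose a regular $\chi\in\fl_1^*$ with $\chi(z)\neq0$, and extend it by zero on $W$. Then $\fl_1$ and $W$ are orthogonal for $B_\chi$, which is non-degenerate on $W$. Thus $m+r(\fl_1)\leq r(\fl)$.

\medskip
\noindent(3) \emph{In the remaining case $\rad(\fl)=\fc$.} Then $\fm=\fl/\fc$ is semisimple, so $\fm=\Lie(L)$ is of Killing type. By Lemma \ref{l:killing} one has $\fl\cong\fc\oplus\fm$, whence $M(\fl)=M(\fm)$ and $r(\fl)=r(\fm)$. The adjoint representation of $L$ has a non-degenerate trace form, so $L$ has a quasi-logarithm. Corollary \ref{c:springer} gives $M(\fm)=p^{r(\fm)}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:coxeter}}

As $\cox(G)\geq2$, the prime $p$ is odd. A semisimple subquotient of a Lie algebra is also a subquotient of its quotient by any solvable ideal. So every semisimple subquotient of $\fl$ is a subquotient of $\fl/\rad(\fl)$, hence of $\Lie(G)$, hence of $\Lie(G/\Rad_U(G))$. It is of Killing type by Proposition \ref{p:subquotients}, and Proposition \ref{p:radical} applies. Point (2) is the case $G=\GL_n$, for which $\cox(G)=n$. \qed

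\begin{remarks}\label{r:limits}
The scope of the two theorems is as follows.
\begin{enumerate}
\item Neither hypothesis implies the other. Theorem \ref{t:smooth} allows any $p$ and any rank. Conversely, let $\mathbb{G}_m$ act on $\mathbb{G}_a$ with weight $p$. The generic coadjoint stabiliser of $\mathbb{G}_m\ltimes\mathbb{G}_a$ is $\mu_p\times\mathbb{G}_a$, which is not smooth, but Theorem \ref{t:coxeter} applies for odd $p$.
\item For $p\geq5$ the Witt algebra, whose Killing form is zero, is a simple subalgebra of $\mathfrak{gl}_{p-1}$. So Proposition \ref{p:subquotients} fails for $\GL_n$ when $5\leq p\leq n+1$. The bound of Theorem \ref{t:coxeter} is thus within a factor $2$ of the limit of this method.
\item For the Lie algebra of a smooth connected group $G$, a counter-example to (KW1) would need both $p\leq2\cox(G)-2$ and inseparable generic coadjoint orbits. We do not settle that case. Nor do we settle the case of algebras with non-classical composition factors.
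\end{enumerate}
\end{remarks}

\section{Technical results on cocycles and Killing forms}\label{s:technical}

\subsection{Cocycles}

We keep the notation of section \ref{s:main}. Let $\Gamma=G_{(b)}$, let $\eta\in\g^*(K)$ be the generic point, and let $\Gamma_\eta\subseteq\Gamma_K$ be its stabiliser. An element of $k[\Gamma]\otimes K$ is a function on $\Gamma_K$.

\begin{lemma}\label{l:descent}
Let $c\in k[\Gamma]\otimes S$ be a cocycle, homogeneous of degree $e$, which vanishes on $\Gamma_\eta$. Then $c(\gamma)=\gamma\cdot w-w$ for some $w\in K_e$.
\end{lemma}

\begin{proof}
For $z\in\Gamma_\eta$, the cocycle relation evaluated at $\eta$ reads $c(z\gamma)=c(z)+c(\gamma)=c(\gamma)$. The orbit map $\gamma\mapsto\gamma^{-1}\eta$ induces a closed immersion of $\Gamma_\eta\backslash\Gamma_K$ in $\g^*_K$. So $c$ is a $K$-linear combination of functions $\gamma\mapsto\gamma\cdot P$, with $P\in S$.

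Let $\mathcal{D}=K\#\operatorname{Dist}(\Gamma)$ be the smash product. Its modules are the $K$-spaces with a semilinear action of $\Gamma$. The rule $\gamma\cdot\varepsilon=\varepsilon+c(\gamma)$ makes $\mathcal{E}=K\oplus K\varepsilon$ into such a module, which is an extension of $K$ by $K$.

Let $I\subseteq\mathcal{D}$ be the annihilator of $K$. View $u\in I$ as a $K$-linear form on $k[\Gamma]\otimes K$. It kills all the functions $\gamma\mapsto\gamma\cdot P$, hence it kills $1$ and $c$. Therefore $u\varepsilon=\langle u,1\rangle\varepsilon+\langle u,c\rangle=0$. As $I$ is a two-sided ideal, it annihilates $\mathcal{E}$.

The ring $\mathcal{D}/I$ is left artinian and has the faithful simple module $K$. So it is semisimple, and the extension $\mathcal{E}$ splits. This means that $\varepsilon-w$ is invariant for some $w\in K$, that is, $c(\gamma)=\gamma\cdot w-w$.

Write $w=P/Q^{p^b}$ with $P,Q\in S$, so that $Q^{p^b}c=\gamma\cdot P-P$. Let $Q_0$ be a non-zero homogeneous component of $Q$, and let $P_0$ be the component of $P$ of degree $e+p^b\deg Q_0$. Comparing terms of that degree gives $Q_0^{p^b}c=\gamma\cdot P_0-P_0$. So $w$ may be replaced by $P_0/Q_0^{p^b}\in K_e$.
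\end{proof}

\subsection{Killing forms}

The last lemma is classical (see \cite{Sel}). We include the proof to make clear that it holds in any characteristic.

\begin{lemma}\label{l:killing}
Let $\fm$ be a Lie algebra with non-degenerate Killing form $\kappa$.
\begin{enumerate}
\item If $\fm$ is an ideal of a Lie algebra $\fn$, then $\fn$ is the direct sum of $\fm$ and of its centraliser.
\item Every central extension of $\fm$ splits.
\end{enumerate}
\end{lemma}

\begin{proof}
The centre of $\fm$ lies in the kernel of $\kappa$, so it is zero. Let $\partial$ be a derivation of $\fm$. After subtracting an inner derivation we may assume that $\tr(\partial\ad x)=0$ for all $x$. Then
\[\kappa(\partial x,y)=\tr([\partial,\ad x]\ad y)=\tr(\partial\ad[x,y])=0,\]
so $\partial=0$. All derivations are thus inner, which proves (1).

Write a $2$-cocycle with values in $k$ as $\omega(x,y)=\kappa(\partial x,y)$. The cocycle identity says that $\partial$ is a derivation, so $\partial=\ad u$ for some $u\in\fm$. Then $\omega(x,y)=\kappa(u,[x,y])$ is a coboundary, which proves (2).
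\end{proof}

\end{document}
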